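\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{dualthm}{Theorem~\ref{thm:main}$^*$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\sign{\operatorname{sign}}
\newcommand\lin{\operatorname{span}}
\renewcommand\epsilon{\varepsilon}

\begin{document}

\title{Zonotopes With Almost All Facets in One 2D-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed $d\ge2$ there are $d$-dimensional zonotopes with $n$ zones
that have a $2$-dimensional central section with
$(2-o(1))\binom n{d-1}$ vertices. Thus one plane can cut almost all facets,
and the constant $2$ is optimal. Previously the order of magnitude was known,
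by work of R\"orig, Witte and Ziegler. For $d=3$ we determine the maximum
exactly: It is $n(n-1)-2\lfloor (n-3)/2\rfloor$.
\end{abstract}

\keywords{Zonotopes, cuts, shadows, hyperplane arrangements, weighted medians}
\subjclass[2020]{52B05, 52B11, 52B12, 52C35}
\maketitle

\section{Introduction}

A zonotope is a Minkowski sum of line segments, and each direction of these
segments gives one of its zones. In dimension $d$, a zonotope with $n$ zones
has at most $2\binom n{d-1}$ facets, with equality if the segments are in
general position. Its projections to the plane are small, with at most $2n$
vertices. Its planar \emph{sections} can be much larger.

The first examples were $3$-dimensional. The ``Ukrainian easter eggs'' of
Eppstein~\cite{Epp}, which come from work of Bern et al.~\cite{Bern} on
centroids of points with uncertain weights, have sections with $\Omega(n^2)$
vertices. They led to the following question.

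\begin{prob}[{\cite[Problem~1.1]{RWZ}}]\label{prob}
Determine the largest number $M(n,d)$ of vertices of a polygon $Z\cap L$,
where $Z$ is a $d$-dimensional zonotope with $n$ zones and $L$ is a
$2$-dimensional plane through its center.
\end{prob}

Counting facets gives $M(n,d)\le2\binom n{d-1}$. R\"orig, Witte and
Ziegler~\cite{RWZ} proved that $M(n,d)=\Theta(n^{d-1})$ for fixed~$d$. Their
zonotopes have $(d-1)m$ zones and sections with $2m^{d-1}+2m^{d-2}$ vertices.
Asymptotically, this is the fraction
\[
\frac{(d-1)!}{(d-1)^{d-1}}\ =\ \frac12,\ \frac29,\ \frac3{32},\ \dots
\qquad(d=3,4,5,\dots)
\]
of the upper bound, so the gap grows exponentially with the dimension. We know
of no later improvement of either bound. Our main result closes the gap.

\begin{thm}\label{thm:main}
For every fixed $d\ge2$ and $n\to\infty$,
\[
M(n,d)\ =\ (2-o(1))\binom n{d-1}\ =\ \Big(\frac2{(d-1)!}+o(1)\Big)\,n^{d-1}.
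\]
\end{thm}

The extremal zonotopes may be taken in general position. The plane then passes
through the relative interiors of all but a vanishing fraction of their facets.

One may ask whether it can pass through \emph{all} facets. For $d\ge3$ and
$n\ge d+2$ it cannot. In the dimension of the Easter eggs we can say exactly
how many facets must be lost, which solves Problem~\ref{prob} for $d=3$.

\begin{thm}\label{thm:three}
For all $n\ge3$,
\[
M(n,3)\ =\ n(n-1)-2\Big\lfloor\frac{n-3}2\Big\rfloor .
\]
For all $n\ge d\ge3$,
\[
M(n,d)\ \le\ 2\binom n{d-1}
\bigg(1-\frac{\lfloor (n-d)/2\rfloor}{\binom{n-d+3}2}\bigg).
\]
\end{thm}

Polarity turns central sections of a zonotope into projections of its dual. In
this form the problem was posed by Koltun \cite[Problem~3]{OW}, in connection
with his arrangement method for linear programming. The dual of our main result
reads as follows.

\begin{dualthm}
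For every fixed $d\ge2$, the largest number of vertices of a $2$D-shadow of a
$d$-dimensional dual zonotope with $n$ zones is $(2-o(1))\binom n{d-1}$.
\end{dualthm}

Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, and
Theorem~\ref{thm:main} in Section~\ref{sec:main}. The two proofs are
independent. The second one takes over from~\cite{RWZ} the device of nested
zig-zags, formed by hyperplanes of alternating slopes on widely separated
scales. In~\cite{RWZ} there are $d-1$ families of hyperplanes, each with one
fixed role in the nesting. What is new here is an arrangement with arbitrarily
many families, in which \emph{every} choice of $d-1$ families forms nested
zig-zags.

\section{Basics}\label{sec:basics}

For $d=2$ we have $M(n,2)=2n$, so from now on $d\ge3$. Throughout, $A$ is a
finite family of vectors that spans $\RR^d$; its members are the
\emph{generators}. For background on zonotopes see \cite[Lect.~7]{Zie}.

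\subsection{Hyperplane arrangements}

We identify a vector $a\in\RR^d$ with the affine function
\[
a(x)=a_1x_1+\dots+a_{d-1}x_{d-1}+a_d\qquad\text{on }\RR^{d-1},
\]
and we write $\bar a=(a_1,\dots,a_{d-2})$. The zero sets of the generators form
an affine arrangement. A point $x\in\RR^{d-1}$ is a \emph{simple vertex} if the
family $S(x)$ of generators that vanish at $x$ has exactly $d-1$ members, and
these are linearly independent. We say that a simple vertex $x$ is
\emph{balanced by} $c\in\RR^{d-2}$ if
\begin{equation}\label{eq:balance}
c+\sum_{a\notin S(x)}\sign(a(x))\,\bar a+\sum_{a\in S(x)}\lambda_a\bar a=0
\qquad\text{for some }\lambda_a\in(-1,1).
\end{equation}

\subsection{Zonotopes and their cuts}

Let $Z=\sum_{a\in A}[-a,a]$, and let $L$ be a $2$-dimensional linear subspace.
We say that $L$ \emph{cuts} a facet of $Z$ if it meets its relative interior.

\begin{lem}\label{lem:generic}\leavevmode
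\begin{enumerate}
\item[(a)] The polygon $Z\cap L$ has at least as many edges as there are facets
cut by~$L$. For generic $(A,L)$ the two numbers agree.
\item[(b)] For every spanning family $A$ of $n$ vectors, $Z\cap L$ has at most
$M(n,d)$ edges. The maximum is attained by generic pairs $(A,L)$, and it is
non-decreasing in~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $L$ cuts $F$, then $L\cap F$ is an edge whose relative interior lies in
that of~$F$. Conversely, an edge of $Z\cap L$ spans $L$ linearly. For generic
$L$ it therefore lies in no face of $Z$ of dimension at most $d-2$.

(b) The polygon depends continuously on $(A,L)$, since $0$ is an interior point
of~$Z$. A convex polygon sufficiently close to a $k$-gon has at least $k$
vertices. So a small perturbation does not decrease the number of edges, and
after a generic perturbation there are $n$ zones. For monotonicity, add a zero
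vector to~$A$.
\end{proof}

By a linear change of coordinates we may always assume that $L$ is the plane
$L_0=\{a\in\RR^d:\bar a=0\}$. The next lemma is the form in which we use the
``projection lemma'' of \cite[Sect.~2.3]{RWZ}.

\begin{lem}\label{lem:cut}
If $v$ simple vertices are balanced by $0$, then $L_0$ cuts at least $2v$
facets of~$Z$.
\end{lem}

\begin{proof}
A simple vertex $x$ gives the facet with outer normal $(x,1)$. The relative
interior of this facet consists of the points
$\sum_{a\notin S(x)}\sign(a(x))a+\sum_{a\in S(x)}\lambda_aa$ with
$|\lambda_a|<1$. Thus \eqref{eq:balance} with $c=0$ says that $L_0$ cuts it,
and hence also the opposite facet. The $2v$ normals $\pm(x,1)$ have distinct
directions.
\end{proof}

\subsection{Joining cuts}

We shall find large groups of vertices that are balanced by different vectors.
One extra generator per group suffices to combine them.

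\begin{lem}\label{lem:join}
Let $A$ have $m$ members, and let $V_1,\dots,V_q$ be non-empty sets of simple
vertices whose $x_{d-1}$-coordinates lie in pairwise disjoint intervals.
Suppose that for each $j$ all points of $V_j$ are balanced by the same
vector~$c_j$. Then
\[
M(m+q,d)\ \ge\ 2\,(|V_1|+\dots+|V_q|).
\]
\end{lem}

\begin{proof}
Number the sets by increasing $x_{d-1}$. Choose $t_i$ such that $x_{d-1}>t_i$
on $V_j$ for $j\ge i$, and $x_{d-1}<t_i$ on $V_j$ for $j<i$. Put
$v_1=\frac12(c_1+c_q)$ and $v_i=\frac12(c_i-c_{i-1})$ for $i\ge2$, and add the
generators
\[
h_i(x)=v_i\cdot(x_1,\dots,x_{d-2})+R\,(x_{d-1}-t_i),\qquad i=1,\dots,q.
\]
For large $R$ the function $h_i$ has the sign of $x_{d-1}-t_i$ on all
the~$V_j$. On $V_j$ the new generators thus contribute
$\sum_{i\le j}v_i-\sum_{i>j}v_i=c_j$ to the first sum in~\eqref{eq:balance}.
All our vertices are now balanced by $0$, and Lemmas~\ref{lem:generic}
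and~\ref{lem:cut} apply.
\end{proof}

\section{The Largest 2D-Cuts of 3-Dimensional Zonotopes}\label{sec:three}

In this section we prove Theorem~\ref{thm:three}, in three steps.
\begin{enumerate}
\item[(1)] We give weights to an arrangement of $n$ lines such that all but
$\lfloor\frac{n-3}2\rfloor$ of its vertices are balanced by~$0$.
\item[(2)] The facets cut by a plane lie on a closed monotone path in a line
arrangement. We show that any such path misses at least
$\lfloor\frac{n-3}2\rfloor$ vertices.
\item[(3)] The bound for $d>3$ follows by projection and double counting.
\end{enumerate}

\subsubsection*{Details for~{\rm(1)}:}
Choose affine functions $\ell_1,\dots,\ell_n$ of one variable as follows. The
slope of $\ell_k$ has sign $(-1)^k$ and is larger in absolute value than all
earlier slopes, and $\ell_k$ crosses the earlier lines to the right of all
their mutual crossings. An almost vertical line far to the right will always
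do. (Combinatorially this is a known arrangement. It corresponds to a reduced
word for the longest permutation that admits no commutation; see~\cite{Ten}.)

Take the generators $w_i(x_1-\ell_i(x_2))$, with weights
\[
w_i=3^i\quad(i<n),\qquad w_n=1+w_{n-1}-w_{n-2}+\dots\pm w_1>0 .
\]
Thus $\sum_{i=1}^n(-1)^iw_i=(-1)^n$.

Consider the crossing of $\ell_j$ and $\ell_k$, where $j<k$. It lies to the
right of the crossing of $\ell_i$ and $\ell_j$ if $i<k$, and to the left of it
if $i>k$. Comparing slopes, we find that at this point the sum of
$w_i\sign(\ell_i-\ell_j)$ over $i\ne j,k$ is
\[
F=-(-1)^j\sum_{i<j}w_i+\sum_{j<i<k}(-1)^iw_i-\sum_{i>k}(-1)^iw_i .
\]
The crossing is a simple vertex, and it is balanced by $0$ if and only if
$|F|<w_j+w_k$.

Let $k<n$. Substituting
$-\sum_{i>k}(-1)^iw_i=\sum_{i\le k}(-1)^iw_i-(-1)^n$, we get
\[
(-1)^kF=w_k-\gamma w_{k-1}+r,\qquad
\gamma\in\{1,2\},\qquad |r|\le1+2\sum_{i\le k-2}w_i<w_{k-1}.
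\]
Hence $|F|<w_k$, and the vertex is balanced.

Let $k=n$, and put $B=w_{n-1}-w_{n-2}+\dots\pm w_{j+1}\ge0$, with $B=0$ for
$j=n-1$. Then
\[
|F|\le B+\sum_{i<j}w_i,\qquad
w_n=1+B+(-1)^{n-1-j}(w_j-w_{j-1}+\dots\pm w_1).
\]
If $n-j$ is odd, then $w_n>B$ and $w_j>\sum_{i<j}w_i$, so the vertex is
balanced. If $n-j$ is even and $j\le2$, then $w_n+w_j=1+B+\sum_{i<j}w_i$, and
again it is balanced. This leaves the indices $j\equiv n\pmod2$ with
$3\le j\le n-2$, of which there are $\lfloor\frac{n-3}2\rfloor$. By
Lemmas~\ref{lem:generic} and~\ref{lem:cut},
$M(n,3)\ge n(n-1)-2\lfloor\frac{n-3}2\rfloor$.

\subsubsection*{Details for~{\rm(2)}:}
Let $a^1,\dots,a^n\in\RR^3$ be generic and $L=L_0$. We may assume that the
first coordinates $w_i=a^i_1$ are positive, that no sum $\sum\pm w_i$ vanishes,
and that any three generators are independent. Define $\ell_i$ by
\[
a^i\cdot(z,\cos\theta,\sin\theta)=w_i\,(z-\ell_i(\theta)).
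\]
We call the graphs of the $\ell_i$ \emph{lines}. Indeed, on an interval
$|\theta-\theta_0|<\pi/2$ the coordinates $\tan(\theta-\theta_0)$ and
$z/\cos(\theta-\theta_0)$ make them straight; we call this a \emph{chart}. Up
to the symmetry $(\theta,z)\mapsto(\theta+\pi,-z)$ there are $\binom n2$
crossings, one for each pair of opposite facets. No three lines are concurrent.

A \emph{tour} is a continuous function $p$ with $p(\theta+\pi)=-p(\theta)$ and
$p(\theta)\in\{\ell_1(\theta),\dots,\ell_n(\theta)\}$ for all $\theta$. It
\emph{visits} the crossings on its graph and \emph{misses} the others.

The convex function $z\mapsto\sum_iw_i|z-\ell_i(\theta)|$ has no piece of slope
zero. So it has a unique minimizer $p(\theta)$, the weighted median, and $p$ is
a tour. If $L_0$ cuts the facet with normal $(z,\cos\theta,\sin\theta)$, then
$0$ is a subgradient of this function at $z$, by the computation in
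Lemma~\ref{lem:cut}. Thus $p$ visits the corresponding crossing. The upper
bound on $M(n,3)$ therefore follows from the next lemma.

\begin{lem}\label{lem:tour}
Every tour misses at least $\lfloor\frac{n-3}2\rfloor$ of the $\binom n2$
crossings.
\end{lem}

The count in the proof is modelled on the formula $i-2\delta=3$ of
Thorbergsson and Umehara~\cite{TU}, which relates inflection points and double
tangents of anti-convex curves. We do not use that formula.

\begin{proof}
Let $p$ be a tour that visits as many crossings as possible. Suppose that it
follows $f$ of the lines for some time, and put $s=n-f$. We shall show that
\begin{equation}\label{eq:followed}
p\text{ misses at least }\tfrac{f-3}2\text{ crossings of two followed lines.}
\end{equation}
It also misses the $\binom s2\ge\frac{s-1}2$ crossings among the other lines.
This gives at least $\frac{n-4}2$ missed crossings, and the lemma follows by
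rounding up.

For \eqref{eq:followed} we may assume $f>1$. A \emph{turn} is a point where $p$
changes from an \emph{incoming} line to a different \emph{outgoing} line. It is
a \emph{peak} if the slope decreases and a \emph{valley} if it increases. A
\emph{run} is the piece between consecutive turns. Each run has length less
than $\pi$, so it lies in a chart.

\smallskip\noindent\emph{Peaks and valleys alternate.}
Suppose that a run joins two peaks $P,P'$. The incoming line of $P$ and the
outgoing line of $P'$ cross at a point $X$ above the run. Replace the run by
the other two sides of the triangle $PXP'$, and do the same for its symmetric
copies. Every line that crosses the interior of the run also crosses the
interior of one of these sides. In addition $X$ is now visited, which
contradicts maximality. Two valleys are excluded by symmetry.

\smallskip\noindent\emph{A good chart.}
Take a chart with no crossing on its boundary, and let $\ell$ be the followed
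line of largest slope. Then $p-\ell$ is non-increasing. The two unbounded
pieces of $p$ lie on the same line. This line is not $\ell$, since otherwise
$p=\ell$. Hence $p$ meets $\ell$ only in one run and its symmetric copies.

Now pass to a chart whose ends lie inside two consecutive copies of this run,
with $p>\ell$ between them, and subtract $\ell$. Then $p$ is a piecewise linear
function on $\RR$ that is positive between its first and last turns and zero
elsewhere. These two turns are valleys. The number $\tau$ of turns equals the
number of runs up to symmetry, so $\tau\ge f$.

\smallskip\noindent\emph{Bridges.}
A \emph{bridge} is a pair of valleys $V,V'$, with $V$ on the left, such that
the graph between them lies on or above the chord $VV'$, and
\[
\text{incoming slope at }V\ <\ \text{slope of }VV'\ <\
\text{outgoing slope at }V' .
\]
Pairs of peaks that satisfy the mirror image of these conditions are also
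called bridges. For a bridge $V,V'$, the incoming line of $V$ and the outgoing
line of $V'$ cross at a point $X$ strictly below the chord. So $X$ is a missed
crossing of two followed lines.

The point $X$ determines the bridge. Its position below the graph shows that
the bridge consists of valleys. Further, $V$ is the last point to the left of
$X$ where the graph meets the line of smaller slope through $X$, and $V'$ is
the first point to the right of $X$ where it meets the other line. The same
applies to peaks. It thus suffices to find $\frac{\tau-3}2$ bridges.

\smallskip\noindent\emph{Free arcs.}
Consider the arc of the graph from a turn $T$ to a later turn $T'$ of the other
type. Call it \emph{free} if it meets the incoming line of $T$ only in $T$, and
the outgoing line of $T'$ only in~$T'$.

The arc between the valleys of a bridge splits into two free arcs. To see this,
cut it at a point $P$ of largest height above the chord. By alternation this
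height is positive and is not attained along a run. Hence $P$ is a peak whose
incoming slope is strictly larger, and whose outgoing slope is strictly
smaller, than the slope of the chord. So both parts are free. In the same way,
the arc from the first to the last turn of $p$ splits at a highest point into
two free arcs, which have $\tau-3$ interior turns in total. The following claim
now yields~\eqref{eq:followed}.

\smallskip\noindent\emph{A free arc with $2m$ interior turns contains $m$
bridges.}
We use induction, and let $m\ge1$. After reflections in the coordinate axes we
may assume that the left end $T$ is a valley and that some point of the arc
lies strictly below the chord~$TT'$. Among the points $V\ne T$ of the arc that
minimize the slope of $TV$, take the rightmost one. Then $V\ne T'$. The arc
lies on or above the line $TV$, and strictly above it to the right of~$V$.
Hence $V$ is a valley, and the arc from $V$ to $T'$ is free.

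Since the original arc is free, $V$ lies strictly above the incoming line
of~$T$. So $T,V$ is a bridge, and its arc splits into two free arcs. Our three
free arcs have $2m-2$ interior turns in total. By induction they contain $m-1$
distinct bridges, and none of these is $T,V$.
\end{proof}

\subsubsection*{Details for~{\rm(3)}:}
Let $(A,L)$ be a generic extremal pair in $\RR^d$, and put $m=n-d+3$. For a set
$I$ of $d-3$ generators, project along $\lin I$. The image of $Z$ is a
$3$-dimensional zonotope with $m$ generators, and the image of $L$ is a plane.
The facets of $Z$ that are parallel to $\lin I$ map bijectively to the facets
of the image, and cut facets map to cut facets. So at most $M(m,3)$ of them are
cut. Each facet of $Z$ is counted for $\binom{d-1}2$ sets~$I$, and therefore
\[
M(n,d)\ \le\ \frac{\binom n{d-3}}{\binom{d-1}2}\,M(m,3)
\ =\ \binom n{d-1}\frac{M(m,3)}{\binom m2}.
\]
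Inserting the value of $M(m,3)$ completes the proof of
Theorem~\ref{thm:three}.\qed

\section{Zonotopes with 2D-Cuts of Size $(2-o(1))\binom n{d-1}$}
\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The construction is summarized
in Theorem~\ref{thm:summary}. We write $D=d-1$ for the dimension of the
arrangement, and $u_{[m]}=(u_1,\dots,u_m)$.

\subsection{Geometric intuition}

We use $K$ classes of about $N$ hyperplanes each, where $K$ is large and $N$ is
much larger. Then almost every $D$-tuple of hyperplanes comes from $D$
different classes. From a distance one sees only a bounded number of
hyperplanes, each of which is really a thin bundle of parallel copies. Near
each vertex of the coarse arrangement there is a cluster of many true vertices.
By Lemma~\ref{lem:join} we may treat the clusters one at a time.

Let $u^1,\dots,u^D$ be coarse hyperplanes from increasing classes. To form a
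zig-zag, the copies of $u^l$ have to alternate with the copies of a
\emph{partner}. This is a hyperplane that agrees with $u^l$ on the flat
$u^1=\dots=u^{l-1}=0$ but has the opposite first $l-1$ coefficients. In these
coordinates the contributions of the two to~\eqref{eq:balance} cancel. What is
left in the other coordinates is absorbed by the later hyperplanes
$u^{l+1},\dots,u^D$, whose coefficients are much larger.

The difficulty is that a hyperplane needs a partner for every choice of $l$ and
of $u^1,\dots,u^{l-1}$, and that the partners need partners in turn. We
therefore take each class to be a grid that is almost invariant under all the
required translations. The \emph{size} of these grids must be bounded
independently of~$N$, although their \emph{entries} grow with~$N$.

\subsection{The algebraic construction}

Fix an integer $K\ge D$, a number $\delta>0$, and real numbers
$\xi_1,\dots,\xi_K$ that are linearly independent over~$\QQ$. We shall define
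finite sets $U_1,\dots,U_K\subset\RR^d$, the \emph{classes}. A \emph{chain} of
length $m$ is a tuple $(u^1,\dots,u^m)$ with $u^l\in U_{k_l}$ and
$k_1<\dots<k_m$. Let $B_k$ be the maximum of $1$ and of all $|u_j|$ with
$j\le D$ and $u\in U_1\cup\dots\cup U_k$; in particular $B_0=1$. For a positive
integer $N$ put
\[
\Gamma_k=2DN\,B_{k-1}.
\]

\begin{lem}\label{lem:grids}
There is an integer $G=G(d,K,\delta)$ such that for every $N$ there are sets
$U_k=X_{k,1}\times\dots\times X_{k,d}$ and subsets $U_k^\circ\subseteq U_k$,
for $1\le k\le K$, with
\[
1\le|U_k|\le G,\qquad |U_k^\circ|\ge(1+\delta)^{-d}\,|U_k|,
\]
and with the following properties.
\begin{enumerate}
\item[(a)] For $j\le D$ we have $X_{k,j}=-X_{k,j}\subset\QQ$. Every $u\in U_k$
satisfies $|u_1|\ge2D\Gamma_k$, and $|u_{j+1}|\ge2D\Gamma_k|u_j|$ for $j<D$.
\item[(b)] $X_{k,d}\subset\xi_k+\QQ\xi_1+\dots+\QQ\xi_{k-1}$.
\item[(c)] For every chain of length $m\le D$, the vectors
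$u^1_{[m]},\dots,u^m_{[m]}$ are linearly independent.
\item[(d)] Let $T$ be a chain of length $m$, $1\le m<D$, from the classes
before~$U_k$. Let $u\in U_k$ and $C=U_k\cap(u+\lin T)$. Then the $(m+1)$-st
coordinate has constant sign on~$C$. If $u\in U_k^\circ$, then
$v\mapsto v_{[m]}$ is a bijection from $C$ to
$X_{k,1}\times\dots\times X_{k,m}$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct the classes in increasing order, and within the $k$-th class the
factors $X_j=X_{k,j}$ in increasing order. Let $T$ be a chain of length $m<D$
from the earlier classes. By~(c), for each $y\in\RR^m$ there is a unique vector
$g_T(y)\in\lin T$ whose first $m$ coordinates are~$y$.

Suppose that $X_1,\dots,X_{j-1}$ have been chosen. Let $E$ consist of $0$ and
of all the numbers
\[
g_T(y-y')_j,\qquad y,y'\in X_1\times\dots\times X_m,
\]
where $T$ runs over the chains from earlier classes of length $m$, with
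$1\le m<\min\{j,D\}$. Then $E=-E$. We have $E\subset\QQ$ if $j\le D$, and
$E\subset\QQ\xi_1+\dots+\QQ\xi_{k-1}$ if $j=d$.

We now use the standard argument that polynomial growth yields almost invariant
sets, that is, F\o lner sets~\cite{Fol}. Let $H^{(r)}$ be the set of sums of
$r$ elements of $E$, with $H^{(0)}=\{0\}$. These sets increase with $r$, and
$|H^{(r)}|\le(r+1)^{|E|}$. Hence there is an $r$, bounded in terms of $|E|$ and
$\delta$ alone, such that $|H^{(r+1)}|\le(1+\delta)|H^{(r)}|$. Put
$H^\circ=H^{(r)}$ and $H=H^{(r+1)}=H^\circ+E$, and define
\begin{align*}
X_j&=\{-R,R\}+H,& X_j^\circ&=\{-R,R\}+H^\circ&&\text{for }j\le D,\\
X_d&=\xi_k+H,& X_d^\circ&=\xi_k+H^\circ&&\text{for }j=d.
\end{align*}
Here $R$ is a rational number, chosen so large that the following hold.
\begin{itemize}
\item The inequality in (a) for the $j$-th coordinate is satisfied.
\item $R>2\max H$. Then the two halves of $X_j$ have opposite signs, and no two
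elements of different halves differ by an element of~$E$.
\item Property (c) holds for the chains of length $j$ that end in~$U_k$. This
is possible: In the expansion of the determinant along its last row $u_{[j]}$,
the cofactor of $u_j$ is non-zero by induction, and the other terms range over
a finite set that does not depend on~$R$.
\end{itemize}
Let $U_k^\circ=X_1^\circ\times\dots\times X_d^\circ$. Properties (a)--(c) and
the lower bound on $|U_k^\circ|$ hold by construction.

For (d), any $v,v'\in C$ satisfy $v-v'=g_T(v_{[m]}-v'_{[m]})$. This gives the
injectivity. It also shows that $v_{m+1}-v'_{m+1}$ lies in the set $E$ used for
$X_{m+1}$, so the two coordinates have the same sign. Now let $u\in U_k^\circ$
and $y\in X_1\times\dots\times X_m$. The vector $u+g_T(y-u_{[m]})$ starts
with~$y$, and for $j>m$ its $j$-th coordinate lies in
$X_j^\circ+E\subseteq X_j$. Thus it belongs to $C$, which gives the
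surjectivity.

Finally, $|E|$ is bounded in terms of the cardinalities of the earlier classes
and factors, and $|X_j|$ is bounded in terms of $|E|$ and $\delta$. By
induction all cardinalities are bounded in terms of $d$, $K$ and $\delta$ only.
\end{proof}

Fix $N\ge2G$ and classes as in Lemma~\ref{lem:grids}. By~(c), the functions in
a chain of length $D$ have a unique common zero $p\in\RR^D$, the \emph{center}
of the chain. We call such a chain \emph{inner} if $u^l\in U_{k_l}^\circ$ for
all~$l$.

Order each class lexicographically by the key
\[
\big(|u_1|,\ -\sign(u_1u_2),\ |u_2|,\ -\sign(u_2u_3),\ \dots,\
|u_{D-1}|,\ -\sign(u_{D-1}u_D)\big),
\]
breaking ties arbitrarily. This one order puts partners next to each other at
all centers at once.

\begin{lem}\label{lem:pairs}
Let $(u^1,\dots,u^D)$ be an inner chain with center~$p$.
\begin{enumerate}
\item[(a)] No member of a class other than $U_{k_1},\dots,U_{k_D}$ vanishes
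at~$p$. The members of $U_{k_l}$ that vanish at $p$ form the set
\[
C_l=U_{k_l}\cap\big(u^l+\lin(u^1,\dots,u^{l-1})\big).
\]
\item[(b)] For $l\ge2$, the $l$-th coordinate has a constant sign $s_l$
on~$C_l$. In the induced order, $C_l$ is a succession of pairs $v,v'$ with
\[
v'_{[l-1]}=-v_{[l-1]}\qquad\text{and}\qquad\sign v_{l-1}=s_l .
\]
\end{enumerate}
In particular, the indices $k_l$, the sets $C_l$ and the signs $s_l$ depend
only on~$p$.
\end{lem}

\begin{proof}
(a) The members of $C_l$ clearly vanish at~$p$. Conversely, if $u\in U_k$
vanishes at $p$, then $u=\sum_m\beta_mu^m$. The $\beta_m$ are rational, as they
are determined by the first $D$ coordinates. Let $l$ be the largest index with
$\beta_l\ne0$, and compare the last coordinates, using
Lemma~\ref{lem:grids}(b). The highest $\xi$ on the left is $\xi_k$, with
coefficient~$1$. On the right it is $\xi_{k_l}$, with coefficient~$\beta_l$.
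Hence $k=k_l$ and $\beta_l=1$.

(b) By Lemma~\ref{lem:grids}(d), the sign $s_l$ is well defined, and
truncation to $l-1$ coordinates maps $C_l$ bijectively to a centrally symmetric
set that does not contain~$0$. So $C_l$ splits into pairs with opposite
truncations. The part of the key up to $|u_{l-1}|$ records exactly $u_{[l-1]}$
up to a common sign. Thus the two members of a pair share this part, and no
other member of $C_l$ does. They are therefore consecutive in $C_l$. The next
entry of the key puts the member with $u_{l-1}u_l>0$ first.
\end{proof}

We can now define the generators. Write down the ordered list of $U_k$ a total
of $b_k=\lfloor N/|U_k|\rfloor\ge2$ times in succession. If $u$ stands at
position $i$ of the resulting list, where $1\le i\le b_k|U_k|\le N$, then we
take the generator
\begin{equation}\label{eq:generators}
u(x)-\epsilon\rho^k\,i ,
\end{equation}
and call it a \emph{copy} of~$u$. Here $\epsilon>0$ will be small, and $\rho$
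is a fixed number with $\rho>\beta DN$. The constant $\beta\ge1$ is an upper
bound for the absolute values of all coefficients in the expansions
$u-u^l=\sum_{m<l}\beta_mu^m$, over all inner chains, all $l$ and all
$u\in C_l$. Let $A$ be the family of all these generators, for $1\le k\le K$.
It has at most $KN$ members.

Choose an inner chain with center $p$, and for each $l$ a copy of $u^l$, say
the one at position~$i_l$. The $D$ chosen generators have a unique common zero
$x$, which we call a \emph{selected vertex at $p$}. It tends to $p$ as
$\epsilon\to0$.

\begin{lem}\label{lem:signs}
For all sufficiently small $\epsilon$, the generators have the following signs
at a selected vertex~$x$.
\begin{enumerate}
\item[(a)] If $u(p)\ne0$, then every copy of $u$ has the sign of $u(p)$.
\item[(b)] A copy of $u\in C_l$ at position $i$ has the sign of $i_l-i$.
\end{enumerate}
In particular, $x$ is a simple vertex, different choices give different
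vertices, and $A$ spans~$\RR^d$.
\end{lem}

\begin{proof}
Part (a) holds by continuity. For (b), we have
$u^m(x)=\epsilon\rho^{k_m}i_m$ for all~$m$. So for $u\in C_l$,
\[
\big|u(x)-\epsilon\rho^{k_l}i_l\big|
=\Big|\sum_{m<l}\beta_m\,\epsilon\rho^{k_m}i_m\Big|
\le\beta DN\epsilon\rho^{k_l-1}<\epsilon\rho^{k_l}.
\]
This proves (b) for $i\ne i_l$, and for $i=i_l$ the copy vanishes by the choice
of~$x$. By Lemma~\ref{lem:pairs}(a), every generator is covered by (a) or~(b).
Hence exactly the $D$ chosen generators vanish at~$x$. They are independent,
and together with any other generator they span~$\RR^d$.
\end{proof}

\begin{lem}\label{lem:balanced}
For each center $p$ of an inner chain there is a vector $c_p$, independent
of~$\epsilon$, by which all selected vertices at $p$ are balanced.
\end{lem}

\begin{proof}
Let $\varphi$ be the sum of $\sign(u(p))\,\bar u$ over all copies of all $u$
with $u(p)\ne0$. With the unit vectors $e_1,\dots,e_{D-1}$ of $\RR^{d-2}$, put
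\[
c_p=-\varphi-\sum_{l=2}^Ds_l\Gamma_{k_l}\,e_{l-1}.
\]
By Lemma~\ref{lem:pairs}, this vector depends only on~$p$.

Let $x$ be a selected vertex at~$p$. Let $\Psi_l\in\RR^{D-1}$ be the
contribution to~\eqref{eq:balance} of all copies of members of $C_l$, where the
chosen copy of $u^l$ has the coefficient $\lambda_l\in(-1,1)$. Write
$\Psi_{l,j}$ for its $j$-th coordinate. We set $\lambda_1=0$, and have to find
$\lambda_2,\dots,\lambda_D$ such that
\begin{equation}\label{eq:system}
\sum_{m=1}^D\Psi_{m,\,l-1}=s_l\Gamma_{k_l}\qquad\text{for }l=2,\dots,D.
\end{equation}
Since each class has at most $N$ copies, we always have
\begin{equation}\label{eq:crude}
|\Psi_{l,j}|\le NB_{k_l}.
\end{equation}

For $l\ge2$ the first $l-1$ coordinates of $\Psi_l$ can be computed exactly. By
Lemma~\ref{lem:pairs}(b), the copies of members of $C_l$ form a succession of
pairs. If a pair does not contain the chosen copy, then its two members have
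the same sign at $x$, by Lemma~\ref{lem:signs}(b). So they cancel in these
coordinates.

Put $\sigma_l=1$ if the chosen copy is the first member of its pair, and
$\sigma_l=-1$ otherwise. Its partner has the sign $-\sigma_l$ at $x$, and the
first $l-1$ coordinates of the partner are $-u^l_{[l-1]}$. Hence
\[
\Psi_{l,j}=(\lambda_l+\sigma_l)\,u^l_j\qquad\text{for }j\le l-1 .
\]
Moreover, $\sigma_lu^l_{l-1}$ has the sign~$s_l$.

We now introduce new unknowns $\nu_l$ by
\[
\lambda_l=\sigma_l\Big(\frac{\nu_l}{|u^l_{l-1}|}-1\Big),\qquad
\nu_l\in J_l=\big[\tfrac12\Gamma_{k_l},\tfrac32\Gamma_{k_l}\big].
\]
Lemma~\ref{lem:grids}(a) gives $|u^l_{l-1}|\ge2D\Gamma_{k_l}$, so indeed
$|\lambda_l|<1$. It also gives
\begin{equation}\label{eq:fine}
\Psi_{l,l-1}=s_l\nu_l,\qquad
|\Psi_{l,j}|\le\frac{\nu_l}{2D\Gamma_{k_l}}<1\quad\text{for }j<l-1 .
\end{equation}
Thus \eqref{eq:system} becomes
\begin{equation}\label{eq:fixed}
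\nu_l=\Gamma_{k_l}-s_l\sum_{m\ne l}\Psi_{m,\,l-1}\qquad\text{for }l=2,\dots,D.
\end{equation}
Each term of this sum has absolute value at most $NB_{k_l-1}$. For $m<l$ this
follows from~\eqref{eq:crude}, and for $m>l$ from~\eqref{eq:fine}. The sum
therefore has absolute value at most $DNB_{k_l-1}=\frac12\Gamma_{k_l}$. So the
right-hand sides of~\eqref{eq:fixed} define an affine map of the box
$J_2\times\dots\times J_D$ into itself. This map has a fixed point, which
solves~\eqref{eq:system}.
\end{proof}

It remains to join the clusters and to count.

\begin{thm}\label{thm:summary}
Let $d\ge3$, $K\ge d-1$ and $\delta>0$. There is an integer $G$ such that for
all $N\ge2G$,
\[
M\Big(KN+\tbinom K{d-1}G^{d-1},\ d\Big)\ \ge\
2\binom K{d-1}\Big(\frac{N-G}{(1+\delta)^d}\Big)^{d-1}.
\]
\end{thm}

\begin{proof}
There are at most $\binom KDG^D$ centers. The number of selected vertices is
\[
\sum_{k_1<\dots<k_D}\ \prod_{l=1}^Db_{k_l}|U_{k_l}^\circ|
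\ \ge\ \binom KD\Big(\frac{N-G}{(1+\delta)^d}\Big)^D .
\]
To apply Lemma~\ref{lem:join} we have to separate the clusters by their last
coordinates. For this we replace the coordinate $x_D$ by
$x_D+\eta\cdot(x_1,\dots,x_{D-1})$. For generic $\eta\in\RR^{D-1}$, distinct
centers then have distinct last coordinates. The effect on a generator $a$ is
to replace $\bar a$ by $\bar a-a_D\eta$.

By Lemma~\ref{lem:signs}, the equations~\eqref{eq:balance} for the selected
vertices, with $c=c_p$, form a finite list that does not depend on~$\epsilon$.
Each has a solution in the open cube. In each of them the vectors
$\bar u^1,\dots,\bar u^{D-1}$ form a basis of $\RR^{D-1}$, by
Lemma~\ref{lem:grids}(c). Hence all these equations remain solvable in the open
cube when $\eta$ is small.

Fix such a small generic~$\eta$. Then take $\epsilon$ so small that the last
coordinates of the selected vertices at different centers lie in disjoint
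intervals. Lemma~\ref{lem:join} and the monotonicity of $M(\,\cdot\,,d)$ give
the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $K$ and $\delta$. For large $n$, apply Theorem~\ref{thm:summary} with
$N=\big\lfloor\big(n-\binom KDG^D\big)/K\big\rfloor$. Since $G$ does not depend
on $n$, we obtain
\[
\liminf_{n\to\infty}\frac{M(n,d)}{n^D}\ \ge\
\frac{2\binom KD}{K^D\,(1+\delta)^{dD}} .
\]
As $K\to\infty$ and $\delta\to0$, the right-hand side tends to $2/D!$. This
matches the upper bound $M(n,d)\le2\binom nD$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} also settles the asymptotics for sections of higher
dimension, whose order of magnitude is discussed at the end of~\cite{RWZ}. The
facets of $Z$ that are cut by $L$ give distinct facets of the section by any
linear subspace that contains~$L$. So for fixed $2\le k\le d$, the largest
number of facets of a $k$-dimensional central section is
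$(2-o(1))\binom n{d-1}$. Dually, this is the largest number of vertices of a
$k$D-shadow of a dual zonotope.
\end{rem}

\begin{rem}
The bound $G$ grows very quickly with $K$, so our proof gives only a very slow
rate of convergence. For the defect $2\binom n{d-1}-M(n,d)$ we have shown that
it is $o(n^{d-1})$, and by Theorem~\ref{thm:three} that it is
$\Omega(n^{d-2})$ for $d\ge3$. The lower estimate is the true order for $d=3$.
Whether this is also the case for $d\ge4$ remains open.
\end{rem}

\end{document}
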